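\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{claim}[equation]{Claim}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Pencils of unisecant curves]
{Brill-Noether theory for pencils of unisecant curves, without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

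\begin{abstract}
Let $\Ff$ be a general rank-two vector bundle on a curve with general moduli.
Calabri, Ciliberto, Flamini and Miranda proved that the line bundles $N$ of given
degree with $h^0(\Ff\otimes N^\vee)\geq 2$ form a locus of the expected dimension.
We obtain their theorem from a short count of parameters on the curve itself.
The proof applies to every curve of genus $g$ whose gonality exceeds $g/2$.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

On a general curve $C$ of genus $g$, the varieties $W^r_d(C)$ of classical
Brill-Noether theory have the dimension predicted by their determinantal
description. For arbitrary $r$ this is a deep theorem of Griffiths and Harris
(see \cite[Ch.\ V]{ACGH}). Pencils are more accessible, since one can count the
branch points of a cover of $\Pp^1$. This note shows that there is an equally
elementary count for pencils of unisecant curves on a ruled surface.

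Let $U_C(d)$ be the moduli space of semistable bundles of rank two and degree $d$
on $C$. For $[\Ff]\in U_C(d)$, set
\[
W^p_n(\Ff):=\{[N]\in\Pic^n(C)\;|\;h^0(\Ff\otimes N^\vee)\geq p+1\}.
\]
Its points are the complete linear systems of dimension at least $p$ of
unisecant curves of degree $d-n$ on $\Pp(\Ff)$. If $n\leq\frac{d-2g}{2}$, then
$W^1_n(\Ff)=\Pic^n(C)$ by Riemann-Roch. For $n>\frac{d-2g}{2}$, and for $C$ and
$\Ff$ general, Calabri, Ciliberto, Flamini and Miranda
\cite[Theorem 5.1]{CCFM} proved that all components of $W^1_n(\Ff)$ have
dimension $2d-4n-3g$, the locus being empty if this number is negative.

Their proof degenerates a scroll to a rational normal scroll with $g$ quadrics
attached and analyses the limits of pencils. It rests on their study of Hilbert
schemes of scrolls \cite{CCFM2}. Teixidor i Bigas \cite{Te14} later proved that
the Petri map is injective, which gives the dimension for all $p$ and in all
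ranks. Her proof uses limit linear series of higher rank on chains of elliptic
and rational curves. The existence theorem is due to Ghione \cite{Gh} and
Lazarsfeld \cite{Laz}. For related work see \cite{Hir}, \cite{Br} and the account
in \cite[\S\,2]{HHN}.

In Theorem \ref{thm:main} we prove the result of \cite{CCFM} without moving the
curve. The point is that two independent sections of $\Ff\otimes N^\vee$ can
never lie in a line subbundle: the classical bounds of Riemann for the gonality
and of Segre for subbundles add up to exclude this throughout the range
$n>\frac{d-2g}{2}$. So the dual of $\Ff\otimes N^\vee$ is a subsheaf of finite
colength of $\Oc_C^{\oplus2}$, and it suffices to count such subsheaves. The only
condition needed on $C$ is the explicit one that its gonality exceed $g/2$. We
do not treat the loci with $p\geq2$.

The closest earlier work is Teixidor i Bigas' paper \cite{Te91}. She shows that,
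for $3\leq\delta\leq 2g-1$ and $C$ general, the stable bundles of rank two and
degree $\delta$ with two sections form an irreducible locus of dimension
$2\delta-3$, and she relates the extra components on special curves to pencils
on $C$. The number $2\delta-3$ and the role of these pencils are thus already
there. The upper bound for $\dim W^1_n(\Ff)$ on a general curve could also be
deduced from her theorem, by means of the map $(\Ff,N)\mapsto\Ff\otimes N^\vee$
(which is used for instance in \cite[\S\,4]{HHN}). We do not need that theorem,
because the bundles containing a pencil, which it has to deal with, do not occur
among the twists of a general $\Ff$ in our range. The use of Quot-schemes for
bundles with as many sections as their rank is also standard (cf.\ \cite{BGMN}).

In \S\,\ref{S:Pre} and \S\,\ref{S:Loci} we recall, with proofs, the two classical
bounds and the determinantal properties of $W^1_n(\Ff)$. The theorem is proved in
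\S\,\ref{S:Main}. In \S\,\ref{S:Petri}, which is a complement, we show that the
same construction gives the injectivity of the Petri map on pencils.

\section{Notation and preliminaries}\label{S:Pre}

We work over $\mathbb C$, and $C$ is a smooth, irreducible, projective curve of
genus $g\geq1$. If $g\geq2$, then $U_C(d)$ is irreducible of dimension $4g-3$, and
the stable bundles form a smooth, dense, open subset. Automorphisms of a stable
bundle are scalars (see \cite{New}).

The {\em gonality} $\gon(C)$ is the least degree of a non-constant map
$C\to\Pp^1$, or equivalently of a line bundle with two independent sections. The
{\em Segre invariant} of a rank-two bundle $\Ff$ is
\[
s(\Ff):=\min\{\deg\Ff-2\deg M\;|\;M\subset\Ff\text{ a line subbundle}\}.
\]
It does not change when $\Ff$ is twisted by a line bundle. The next two lemmas
go back to Riemann and to C.~Segre respectively (for the second, cf.\ \cite{LN}).

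\begin{lemma}\label{lem:Riemann}
If $C$ has general moduli, then $\gon(C)>g/2$.
\end{lemma}

\begin{proof}
We may assume $g\geq2$. A genus $g$ cover of $\Pp^1$ of degree $a\leq g/2$ has at
least $3$ and at most $2g+2a-2\leq 3g-2$ branch points, and these determine it up
to finitely many choices. Three of them may be placed at $0,1,\infty$. So the
curves with such a cover form a locus of dimension at most $3g-5$ in
$\mathcal M_g$, which has dimension $3g-3$.
\end{proof}

\begin{lemma}\label{lem:Segre}
If $g\geq2$ and $[\Ff]\in U_C(d)$ is general, then $s(\Ff)\geq g-1$.
\end{lemma}

\begin{proof}
A stable bundle with Segre invariant $s$ is a non-split extension of a line
bundle $L$ by a line bundle $M$, with $\deg L-\deg M=s>0$. By Riemann-Roch,
$h^1(M\otimes L^\vee)=s+g-1$. As $L$ and $M$ vary, these extensions are
parametrized, up to scalars, by a projective bundle of total dimension
$2g+(s+g-2)$. If $s\leq g-2$, this is less than $4g-3$.
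\end{proof}

From now on $n$ is an integer with $n>\frac{d-2g}{2}$, and we put
\begin{equation}\label{eq:delta}
\delta:=d-2n\leq 2g-1,\qquad \rho:=2\delta-3g=2d-4n-3g.
\end{equation}
Thus $\delta$ is the degree of $\Ff\otimes N^\vee$ for $[N]\in\Pic^n(C)$.

\section{The Brill-Noether locus}\label{S:Loci}

The lower bound and the existence statement are well known and require no
generality (cf.\ \cite{Gh}, \cite{Laz}). We include the usual argument.

\begin{proposition}\label{prop:lower}
Let $\Ff$ be any bundle of rank two and degree $d$ on $C$. Every component of
$W^1_n(\Ff)$ has dimension at least $\rho$. If $\rho\geq0$, then
$W^1_n(\Ff)\neq\emptyset$.
\end{proposition}

\begin{proof}
Put $k:=2g-\delta\geq1$, so that $\rho=g-2k$. Let $\N$ be a Poincar\'e bundle on
$C\times\Pic^n(C)$, trivial over one point of $C$, and let $q$ be the second
projection. For a reduced divisor $D$ of large degree on $C$, consider the
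restriction map of vector bundles
\[
\Aa:=q_*(\Ff(D)\otimes\N^\vee)\longrightarrow
\Bb:=q_*(\Ff(D)|_D\otimes\N^\vee).
\]
Its kernel at $[N]$ is $H^0(\Ff\otimes N^\vee)$, and $\rk\Bb-\rk\Aa=k-2$. So
$W^1_n(\Ff)$ is the degeneracy scheme where the rank is at most $\rk\Aa-2$. By
the Thom-Porteous theorem \cite[Theorem 14.4]{Fu}, its components have
codimension at most $2k$, and if it is empty then $c_k^2-c_{k-1}c_{k+1}=0$, where
$c_i:=c_i(\Bb-\Aa)$.

We compute in rational cohomology, with $\theta$ the class of the theta divisor.
The bundle $\Bb$ is a sum of algebraically trivial line bundles, so $c(\Bb)=1$.
Since $\Ff$ is an extension of two line bundles, $\Aa$ is an extension of two
Picard bundles, each of total Chern class $e^{-\theta}$
\cite[Ch.\ VII, \S\,4]{ACGH}. Hence $c_i=(2\theta)^i/i!$ and
\[
c_k^2-c_{k-1}c_{k+1}=\frac{(2\theta)^{2k}}{k!\,(k+1)!},
\]
which is non-zero when $2k\leq g$.
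\end{proof}

\section{The dimension theorem for $W^1_n(\Ff)$}\label{S:Main}

\begin{theorem}\label{thm:main}
Let $C$ be a curve of genus $g\geq1$ with $\gon(C)>g/2$, for instance a curve
with general moduli. Let $d$ be an integer and let $[\Ff]\in U_C(d)$ be general.
For every integer $n>\frac{d-2g}{2}$, the locus $W^1_n(\Ff)$ is empty if
$\rho=2d-4n-3g$ is negative, and it is non-empty of pure dimension $\rho$
otherwise.
\end{theorem}

\begin{proof}
Curves with general moduli satisfy the hypothesis by Lemma \ref{lem:Riemann}. For
$[N]\in\Pic^n(C)$ we write $\Ee:=\Ff\otimes N^\vee$. If $\delta<0$, then $\rho<0$
and $h^0(\Ee)=0$ by semistability. This leaves finitely many values of $n$, so we
may fix one, with $0\leq\delta\leq2g-1$.

If $g=1$, then $\rho<0$ and we need $h^0(\Ee)\leq1$. For $\delta=1$,
semistability gives $h^1(\Ee)=h^0(\Ee^\vee)=0$, so $h^0(\Ee)=1$. For $\delta=0$,
the general $\Ff$ is a sum of two non-isomorphic line bundles of degree $n$ (see
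\cite{At}, \cite{Tu}), and at most one of them is isomorphic to $N$.

Now let $g\geq2$. By Lemma \ref{lem:Segre} we may assume that $\Ff$ is stable with
$s(\Ff)\geq g-1$. By Proposition \ref{prop:lower}, it suffices to prove that
$\dim W^1_n(\Ff)\leq\rho$ whenever $W^1_n(\Ff)$ is not empty.

\begin{claim}\label{cl:wedge}
If $\sigma_1,\sigma_2\in H^0(\Ee)$ are linearly independent, then
$\sigma_1\wedge\sigma_2\neq0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:wedge}]
Otherwise both sections lie in a line subbundle $A\subset\Ee$. Then
$\deg A\geq\gon(C)>g/2$, so
\[
\delta\geq 2\deg A+s(\Ff)>g+(g-1),
\]
contrary to \eqref{eq:delta}.
\end{proof}

Let $Q$ be the Quot-scheme of exact sequences
\begin{equation}\label{eq:quot}
0\to\Kk\to\Oc_C^{\oplus2}\to\Tt\to0,
\end{equation}
with $\Tt$ a torsion sheaf of length $\delta$. Since $\Kk$ is locally free of rank
two, $\Hom(\Kk,\Tt)$ has dimension $2\delta$ and $\Ext^1(\Kk,\Tt)=0$. These are the
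tangent and obstruction spaces of $Q$ (see \cite[\S\,2.2]{HL}), so $Q$ is smooth of
pure dimension $2\delta$. Let $Q^s\subseteq Q$ be the open, possibly empty, subset
where $\Kk$ is stable. The universal subsheaf and a Poincar\'e bundle define a
morphism
\begin{equation}\label{eq:phi}
\varphi\colon Q^s\times\Pic^n(C)\to U_C(d),\qquad
(\Kk,N)\mapsto[\Kk^\vee\otimes N].
\end{equation}
As $[\Ff]$ is general, the fibre $X:=\varphi^{-1}([\Ff])$ is either empty or of
dimension
\begin{equation}\label{eq:count}
2\delta+g-(4g-3)=\rho+3.
\end{equation}

Let $[N]\in W^1_n(\Ff)$ and choose a two-dimensional subspace
$V\subseteq H^0(\Ee)$. By Claim \ref{cl:wedge}, each basis $(\sigma_1,\sigma_2)$ of
$V$ gives an injection $\Ee^\vee\to\Oc_C^{\oplus2}$. Its image $\Kk$ is stable of
colength $\delta$, and $\Kk^\vee\otimes N\cong\Ff$, so $(\Kk,N)\in X$. Two bases give
the same image only if the two injections differ by an automorphism of
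$\Ee^\vee$, that is, by a scalar. The bases of $V$ form a variety of dimension $4$.
Therefore the projection $X\to\Pic^n(C)$ has a fibre of dimension at least $3$
over every point of $W^1_n(\Ff)$. By \eqref{eq:count},
\[
\dim W^1_n(\Ff)\leq\dim X-3=\rho.\qedhere
\]
\end{proof}

\begin{remark}
The count has a simple meaning for ruled surfaces. By Claim \ref{cl:wedge}, a
pencil of unisecants of self-intersection $\delta$ maps $\Pp(\Ff)$ birationally to
$C\times\Pp^1$. The inverse map consists of $\delta$ elementary transformations,
whose centres depend on $2\delta-3$ parameters modulo automorphisms of $\Pp^1$.
Subtracting the $3g-3$ moduli of ruled surfaces over $C$ leaves $\rho$.
\end{remark}

\begin{remark}
Some hypothesis on $C$ is necessary. Let $C$ be hyperelliptic of genus $g\geq7$,
let $A$ be its $g^1_2$, and let $d-g$ be odd. By Lemma \ref{lem:Segre} and Nagata's
bound $s(\Ff)\leq g$ (see \cite{Na}), a general $\Ff$ has a line subbundle $M$ of
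degree $\frac{d-g+1}{2}$. Then $[M\otimes A^\vee]\in W^1_n(\Ff)$ for
$n=\frac{d-g-3}{2}$, although $\rho=6-g<0$.
\end{remark}

\section{The Petri map}\label{S:Petri}

Differentiating \eqref{eq:phi} gives the case of pencils of the conjecture stated
at the end of \cite[\S\,4]{CCFM}. For curves with general moduli, the whole
conjecture is proved in \cite{Te14}.

\begin{proposition}\label{prop:petri}
In the situation of Theorem \ref{thm:main}, let $[N]\in W^1_n(\Ff)$ and
$\Ee=\Ff\otimes N^\vee$. For every two-dimensional subspace $V\subseteq H^0(\Ee)$,
the contraction map
\[
\mu_V\colon V\otimes H^0(\omega_C\otimes\Ee^\vee)\to H^0(\omega_C)
\]
is injective. In particular, $W^1_n(\Ff)$ is smooth away from $W^2_n(\Ff)$.
\end{proposition}

\begin{proof}
Since $W^1_n(\Ff)\neq\emptyset$, we have $g\geq2$. A basis $(\sigma_1,\sigma_2)$ of
$V$ gives a point $(\Kk,N)\in X$ with $\Kk\cong\Ee^\vee$. The source of $\varphi$ is
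smooth and $[\Ff]$ is general, so $d\varphi$ is surjective at every point of $X$, by
generic smoothness. Identify the tangent space to $U_C(d)$ at $[\Ff]$ with
$\Ext^1(\Kk,\Kk)$. Up to signs, $d\varphi$ is the sum of the inclusion of scalars
$H^1(\Oc_C)\to\Ext^1(\Kk,\Kk)$ and the first map of the exact sequence
\[
\Hom(\Kk,\Tt)\to\Ext^1(\Kk,\Kk)\to\Ext^1(\Kk,\Oc_C^{\oplus2})
=H^1(\Ee)^{\oplus2}\to0
\]
obtained from \eqref{eq:quot}. Hence the map $H^1(\Oc_C)\to H^1(\Ee)^{\oplus2}$,
$u\mapsto(u\sigma_1,u\sigma_2)$, is surjective. Its Serre dual is $\mu_V$.

If $h^0(\Ee)=2$, the kernel of this surjection is the tangent space to
$W^1_n(\Ff)$ at $[N]$ (see \cite[\S\,3.2]{HHN}). It has dimension
$g-2h^1(\Ee)=g-2(2g-\delta)=\rho$.
\end{proof}

\end{document}
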